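\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\cA}{\mathcal A_2}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\bmo}{{\rm BMO}(\mathbb R^n)}
\newcommand{\cmo}{{\rm CMO}(\mathbb R^n)}
\newcommand{\ls}{\lesssim}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Convex multipliers and their commutators]{Convex multipliers on weighted spaces and the compactness of their commutators}
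\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bochner--Riesz means of any positive order, taken over all convex bodies in $\R^n$, are shown to be uniformly bounded on $L^2(w)$ if and only if $w$ satisfies the $A_2$ condition over rectangles of all orientations. No smoothness or curvature is assumed. For the same weights, the iterated commutators of a cone multiplier over an arbitrary convex base are compact exactly when their symbol lies in ${\rm CMO}(\R^n)$.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

The iterated commutators of a linear operator $T$ with a function $b$ are
\[
T_b^1f:=bTf-T(bf),\qquad T_b^m:=(T_b^{m-1})_b^1\quad(m\ge2).
\]
For a nonzero smooth homogeneous singular integral $T$, the theorems of Coifman--Rochberg--Weiss \cite{CRW} and Uchiyama \cite{U} say that $T_b^1$ is bounded on $L^p$ exactly when $b\in\bmo$, and compact exactly when $b$ belongs to $\cmo$, the closure of $C_c^\infty$ in $\bmo$. Guo, Wu and Yang \cite{GWY} carried Uchiyama's theorem over to all orders $m$ and to Muckenhoupt weights. In particular, they showed that
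\begin{equation}\label{gwy}
T_b^m\ \text{is compact on }L^2(w)
\end{equation}
whenever $T$ is a Calder\'on--Zygmund operator with a real Dini-continuous kernel, $w\in A_2$, and $b\in\cmo$ is real-valued.

Necessary conditions on $b$ require very little of the kernel; see \cite{LOR,GWY,Hy}. Sufficiency, on the other hand, rests on a weighted theory for $T$ itself. Such a theory has been missing for multipliers which are singular along a curved hypersurface, such as
\[
(1-|\xi|)_+^\lambda\qquad\text{and}\qquad (1-|\xi'|/\xi_n)_+^\lambda\,\chi_{\{\xi_n>0\}}
\]
with small $\lambda>0$. Here the class $A_2$ is too large: the first operator is unbounded on $L^2(|x|^a)$ when $|a|\ge 1+2\lambda$. Stein \cite{St} proposed that weighted estimates for spherical summation should be governed by averages over rectangles of arbitrary orientation. Positive results are known for radial weights \cite{CRS}, for power weights \cite{Hi,CHLY}, and in the plane with a larger maximal function \cite{CS}. The weighted compactness theorem for Bochner--Riesz commutators in \cite{HL} uses weight classes depending on $\lambda$. The two-weight form of Stein's proposal for the extension operator is false \cite{Ca}, even with an $\ep$-loss \cite{CGKOZZ}. For unweighted results on rough convex domains in the plane, see \cite{SZ,Cl}.

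In this article we show that, for one weight and positive order, rectangles give exactly the right condition, and that the only property of the singular set which is needed is convexity. We need two definitions.

\begin{definition}
Write $w_P:=|P|^{-1}\int_Pw$. A weight $w$ on $\R^n$ belongs to $\cA$ if
\[
[w]:=\sup_Pw_P\,(w^{-1})_P<\infty,
\]
where $P$ runs over all parallelepipeds.
\end{definition}

By John's theorem, one gets the same class from rectangles of all orientations. It contains $|p|^a$ for every nonzero polynomial $p$ with $|a|\deg p<1$; see \cite{RS}.

\begin{definition}
Let $0<\lambda\le1$. A \emph{convex multiplier of order $\lambda$} is a function $\sigma\ge0$, supported in the closed unit ball, such that $\{\sigma\ge t\}$ is convex for every $t>0$ and $|\sigma(\xi)-\sigma(\eta)|\le|\xi-\eta|^\lambda$ for all $\xi,\eta$.
\end{definition}

Let $T_\sigma f:=(\sigma\widehat f\,)^\vee$. If $K$ is a convex body with Minkowski functional $\|\cdot\|_K$, let $S_K^\lambda$ be the operator with multiplier $(1-\|\xi\|_K)_+^\lambda$. Our first theorem is the weighted estimate.

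\begin{theorem}\label{t1}
\begin{enumerate}[{\rm(i)}]
\item If $w\in\cA$ and $\sigma$ is a convex multiplier of order $\lambda$ on $\R^n$, then $T_\sigma$ is bounded on $L^2(w)$, with a bound depending only on $n$, $\lambda$ and $[w]$.
\item Let $\lambda>0$. A weight $w$ belongs to $\cA$ if and only if
\[
\sup_K\|S_K^\lambda\|_{L^2(w)\to L^2(w)}<\infty,
\]
where $K$ runs over all convex bodies with centroid at the origin.
\end{enumerate}
\end{theorem}

The second is Uchiyama's theorem for the associated homogeneous operators.

\begin{theorem}\label{t2}
Let $n\ge2$, let $\sigma\not\equiv0$ be a convex multiplier of any order on $\R^{n-1}$, and let $T$ have the multiplier $\sigma(\xi'/\xi_n)\chi_{\{\xi_n>0\}}$. Let $w\in\cA$, $m\in\Z^+$, and let $b\in L^{2m}_{loc}(\R^n)$ be real-valued. Then $T_b^m$ is bounded on $L^2(w)$ if and only if $b\in\bmo$, and it is compact on $L^2(w)$ if and only if $b\in\cmo$.
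\end{theorem}

The bound in Theorem \ref{t1} is the same for a ball, for a polytope with any number of faces, and for a body whose curvature is a singular measure. Theorem \ref{t2} covers the light cone and the cone of positive definite matrices of any size.

\begin{remark}
The order $\lambda=0$ is not covered. We do not decide whether the characteristic function of a ball is a multiplier of $L^2(w)$ for all $w\in\cA$. We treat only $p=2$; when $n\ge2$, Theorem \ref{t1} fails for large $p$ and small $\lambda$ even if $w=1$.
\end{remark}

Here is the plan of the paper. Section \ref{s2} collects facts on weights, local orthogonality and the Macbeath regions of a convex body. In Section \ref{s3} we prove an entropy inequality for $\cA$ weights. It is the point at which the arithmetic of the real line enters. Its proof follows the idea of Hochman's inverse theorem \cite{Ho}, and we use it together with local entropy averages as in \cite{HS}.

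Section \ref{s4} contains the central result, Theorem \ref{t3}: functions with spectra in separated Macbeath regions are orthogonal in $L^2(w)$, up to an $\ep$-loss. It has three subsections, dealing with lower-dimensional configurations, with the narrow and broad estimates, and with the induction. The broad--narrow scheme is that of Bourgain and Guth \cite{BG}, and Lemma \ref{long} adapts an iteration of Pramanik and Seeger \cite{PS}. The entropy increment in Proposition \ref{broad} was suggested by the projection theorems of Orponen \cite{O} and M. Wu \cite{W}. Theorems \ref{t1} and \ref{t2} are deduced in Section \ref{s5}.

We close with notation. We fix $A\ge1$, consider weights with $[w]\le A$, and write $\|f\|:=\|f\|_{L^2(w)}$. Constants in $\ls$, $\sim$ and $O(\cdot)$ may always depend on $n$ and $A$. We put $d:=n-1$ and $x=(x',x_n)\in\R^d\times\R$. The support of $\widehat f$ is $\spec f$, the center of a cube $Q$ is $c_Q$, and $\log$ is to base $2$. Operators on $L^2(w)$ are initially defined on bounded functions of compact support. A convex body $K$ is \emph{normalized} if $B(0,1)\subset K\subset B(0,n)$. Every convex body of dimension at most $n$ has a normalized affine image.

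\section{Preliminaries}\label{s2}

\subsection{$\cA$ weights}
A function is \emph{adapted} to an ellipsoid if, after an affine map taking the ellipsoid to the unit ball, it is supported in that ball and its derivatives up to order $n+1$ are $O(1)$.

\begin{lemma}\label{wt}
Let $[w]\le A$.
\begin{enumerate}[{\rm(i)}]
\item $[w^{-1}]=[w\circ\Phi]=[w]$ for every invertible affine map $\Phi$, and $[w^{1+a}]\ls1$ for some $a=a(n,A)>0$. For almost every $t$, $[w(\cdot,t)]\le A$ on $\R^d$.
\item If $E$ is a subset of a parallelepiped $P$, then $w(P)\le A(|P|/|E|)^2w(E)$.
\item If $P'\subset P$ is a homothetic copy of $P$ with ratio $1/N$, then $w_{P'}\ls Nw_P$.
\item If $\psi$ is adapted to an ellipsoid, then $\|T_\psi f\|\ls\|f\|$. If $\spec f$ lies in a ball of radius $1/r$, then $\|f(\cdot-z)\|\ls(1+|z|/r)^{n+1}\|f\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the invariance is clear. The second claim is the reverse H\"older inequality on cubes, applied to all the weights $w^{\pm1}\circ\Phi$. The third follows by Lebesgue differentiation from the condition on $P'\times[t-h,t+h]$, with $P'$ in a countable dense family. Part (ii) is the Cauchy--Schwarz inequality.

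For (iii) we may suppose that $P$ is a unit cube and $0\in P'$. Take $\sim N^{n-1}$ unit vectors $e$ which are $1/N$-separated. Let $P_e\supset P'$ be a rectangle centered at $0$, with length $4\sqrt n$ in the direction $e$ and other sides $2\sqrt n/N$. The sets $E_e=\{x\in P_e:x\cdot e\ge\sqrt n\}$ have bounded overlap. By (ii),
\[
N^{n-1}w(P')\ls\sum_ew(P_e)\ls\sum_ew(E_e)\ls w(P).
\]

For (iv), use (i) to reduce to the unit ball. Then $|T_\psi f|$ and $(1+|z|)^{-n-1}|f(\cdot-z)|$ are dominated by the Hardy--Littlewood maximal function of $f$, and Muckenhoupt's theorem applies.
\end{proof}

\subsection{Local orthogonality}
On $\R^k$, $k\le n$, put $\omega_a(x):=a^{-k}(1+|x|/a)^{-10n}$. On $\R^n$ put
\[
W_{a,a'}(x):=\omega_a(x')\omega_{a'}(x_n),\qquad W_a:=W_{a,a}.
\]
Then $\omega_a*\omega_{a'}\sim\omega_{\max\{a,a'\}}$, and $|f|^2*W_{a,a'}$ is comparable to a constant on each box with sides $a,\dots,a,a'$. The next facts are standard.

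\begin{lemma}\label{orth}
\begin{enumerate}[{\rm(i)}]
\item If $\spec f$ lies in a box with sides $C/a,\dots,C/a,C/a'$, then $|f|^2\ls_C|f|^2*W_{a,a'}$.
\item If $\spec f_i\subset B(i/a,C/a)$ for $i\in\Z^k$, then $|\sum f_i|^2*\omega_a\ls_C\sum|f_i|^2*\omega_a$. When $k=n$, the same holds with $W_a$.
\item If $\psi\in C_c^\infty(\R^k)$ and $\psi_i(\xi)=\psi(a\xi-i)$, then $\sum_{i\in\Z^k}|T_{\psi_i}f|^2\ls_\psi|f|^2*\omega_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, let $a=a'=1$. For (i), reproduce $f$ by a Schwartz kernel and use the Cauchy--Schwarz inequality. For (ii), majorize each unit cube by a band-limited Schwartz function, apply Plancherel's theorem, and sum over the cubes. For (iii), apply Parseval's identity to the periodization of $y\mapsto f(x-y)\psi^\vee(y)$.
\end{proof}

\subsection{Macbeath regions}
For interior points $\xi,\eta$ of a convex body $K$, define
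\begin{gather*}
\Delta_K(\xi,v):=\max_{\zeta\in K}v\cdot(\zeta-\xi),\qquad
\rho_K(\xi,\eta):=\sup_{v\ne0}\Big|\ln\frac{\Delta_K(\xi,v)}{\Delta_K(\eta,v)}\Big|,\\
M_K(\xi):=(K-\xi)\cap(\xi-K)=\{u:|v\cdot u|\le\Delta_K(\xi,v)\text{ for all }v\}.
\end{gather*}
Thus $\rho_K$ is a version of Thompson's metric \cite{Th}, and $\xi+M_K(\xi)$ is the Macbeath region at $\xi$; for their relation see also \cite{VW}. The closed $\rho_K$-balls $\BB_K(\xi,R)$ are convex. If $K$ is a Euclidean ball, they are comparable to the usual $\delta^{1/2}\times\dots\times\delta^{1/2}\times\delta$ boxes.

\begin{lemma}\label{geo}
\begin{enumerate}[{\rm(i)}]
\item If $\rho_K(\xi,\eta)\le R$, then $M_K(\eta)\subset e^RM_K(\xi)$ and $\eta-\xi\in(e^R-1)M_K(\xi)$. If $u\in tM_K(\xi)$ and $t\le1/2$, then $\rho_K(\xi,\xi+u)\le2t$.
\item If $\cX$ is $t$-separated, then $\sum_{\xi\in\cX}|M_K(\xi)|\ls_t|K|$, and each ball $\BB_K(\eta,R)$ contains $O_{t,R}(1)$ points of $\cX$.
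\item Distances do not increase when $K$ is enlarged or mapped onto another body by an affine map. They are unchanged on passing to a hyperplane section through the points concerned.
\item Let $R\ge1$ and let $U$ be closed, convex and symmetric. If $\xi+e^RM_K(\xi)\subset\zeta+U$ and $K'=K\cap(\zeta+4U)$, then $M_{K'}(\xi)=M_K(\xi)$ and $\BB_{K'}(\xi,R)=\BB_K(\xi,R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate from the definitions. It shows that the sets $\xi+cM_K(\xi)$, $\xi\in\cX$, are disjoint for a small $c=c(t)$, and (ii) follows by comparing volumes. Next, with $\tau=e^{-R}$, we have $\rho_K(\xi,\eta)\le R$ if and only if
\[
\frac{\eta-\tau\xi}{1-\tau}\in K\quad\text{and}\quad\frac{\xi-\tau\eta}{1-\tau}\in K.
\]
This gives (iii). If $\xi,\eta\in\zeta+U$ and $R\ge1$, both displayed points lie in $\zeta+4U$. This gives (iv).
\end{proof}

\begin{definition}
Let $R\ge1$. An \emph{$R$-family in $K$} is a family of Schwartz functions $(f_\xi)_{\xi\in\cX}$, indexed by a finite set of interior points of $K$ which is $1$-separated for $\rho_K$, such that $\spec f_\xi\subset\BB_K(\xi,R)$. For $\cS\subset\cX$ we write $f_\cS:=\sum_{\xi\in\cS}f_\xi$.
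\end{definition}

Suppose that $B(0,1)\subset K\subset B(0,3n)$ and $0<s\le1$, and put $K^s:=(1+2s)K$. Given a finite collection $\cX$ of interior points of $K$ (repetitions are allowed), choose a maximal subset $\cY$ which is $1$-separated for $\rho_{K^s}$. Partition $\cX$ into classes $\cX_\eta\subset\BB_{K^s}(\eta,1)$, $\eta\in\cY$. We call this \emph{grouping $\cX$ at depth $s$}.

\begin{lemma}\label{grp}
Let $R\ge1$ and $\eta\in\cY$, and let $\xi\in\BB_{K^s}(\eta,1)$ be an interior point of $K$.
\begin{enumerate}[{\rm(i)}]
\item $\BB_K(\xi,R)+B(0,s)\subset\BB_{K^s}(\eta,R+2)$.
\item $M_{K^s}(\eta)\supset B(0,2s)$. If $\dist(\eta,\partial K)\le s$, then $|M_{K^s}(\eta)|\ls s$.
\item $M_K(\xi)$ and $\BB_K(\xi,R)$ do not change if $K$ is replaced by
\[
K_\eta:=K\cap(\eta+8e^{R+1}M_{K^s}(\eta)).
\]
In particular, each class of an $R$-family in $K$ is an $R$-family in $K_\eta$.
\end{enumerate}
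\end{lemma}

\begin{proof}
Since $K+B(0,2s)\subset K^s$, we have $M_{K^s}(\zeta)\supset B(0,2s)$ for all $\zeta\in K$. With Lemma \ref{geo}(i) and (iii), this proves (i). If $\dist(\eta,\partial K)\le s$, then $\Delta_{K^s}(\eta,v)\ls s$ for some unit vector $v$, which completes (ii). Finally $\xi+e^RM_K(\xi)\subset\eta+2e^{R+1}M_{K^s}(\eta)$, so (iii) follows from Lemma \ref{geo}(iv).
\end{proof}

\section{An entropy inequality for $\cA$ weights}\label{s3}

In this section $n\ge2$, and all random variables take finitely many values. We write $H$ for Shannon entropy and $I$ for mutual information. If $Z$ takes values in a finite set $S$ and $u>0$ on $S$, Jensen's inequality gives
\begin{equation}\label{gibbs}
\E\log u(Z)+H(Z)\le\log\sum_{z\in S}u(z),
\end{equation}
with equality when the law of $Z$ is proportional to $u$. If two variables determine each other up to $N$ choices, exchanging them changes a conditional entropy or a conditional mutual information by $O(\log N)$.

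We also need the Kolmogorov--Rogozin inequality \cite{Ro}. Suppose that each of $N$ independent real variables gives probability at most $1-t$ to every closed interval of length $h$. Then their sum gives probability at most $C(tN)^{-1/2}$ to every such interval, where $C$ is absolute.

Let $e_1,\dots,e_d$ be the standard basis of $\R^d$, and let $e_0:=0$. By Lemma \ref{wt}(iii), the left side of the next inequality is at most $\ell+O(1)$. The proposition gains the entropy of $Y$, provided that $Y$ is nearly independent of $n$ projections.

\begin{proposition}\label{key}
For $0<\ep<1$ there is $C_\ep=C(\ep,n,A)$ with the following property. Let $\ell\in\Z^+$ and $Q=[0,2^\ell)^n$, let $(X,Y)$ be a random point of $Q\cap(\Z^d\times\Z)$, and put $\mathcal I:=\sum_{j=0}^dI(X-Ye_j;Y)$. Then
\[
\E\log\frac{w_{(X,Y)+[0,1)^n}}{w_Q}\le(1+\ep)\ell-H(Y)+C_\ep(1+\mathcal I).
\]
\end{proposition}

\begin{proof}
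It is enough to obtain $3\ep$ in place of $\ep$. Let $\ell_1:=\lceil6/\ep\rceil$. Let $\ell_0$ be a multiple of $\ell_1$, to be chosen in terms of $\ep,n,A$, and let $N:=2^{4\ell_0}$. By Lemma \ref{wt}(ii) we may enlarge $\ell$ to a multiple of $\ell_0$. Write $X_a:=\lfloor X/2^a\rfloor$ and $Y_a:=\lfloor Y/2^a\rfloor$ for $a\ge0$, and $Y_a:=Y$ for $a<0$.

\textbf{Step 1.} Call a level $a\in\{\ell_1,2\ell_1,\dots,\ell\}$ \emph{active} if
\begin{equation}\label{act}
H(Y_{a-\ell_1}\mid Y_a=y)\ge\ep\ell_1
\end{equation}
for every value $y$ of $Y_a$, and \emph{inactive} if this holds for no value. We may assume that each level is active or inactive.

Indeed, go through $a=\ell_1,2\ell_1,\dots$ in this order. Split every class obtained so far in two, according to whether the value of $Y_a$ satisfies \eqref{act} for the law conditioned on that class. This splitting and all later ones depend only on $Y_a$ within the class, so they preserve the conditional laws given $Y_a$. The final class $\tau$ is a function of $Y$ with $H(\tau)\le\ell/\ell_1\le\ep\ell$. Hence
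\[
H(Y\mid\tau)\ge H(Y)-\ep\ell,\qquad I(X-Ye_j;Y\mid\tau)\le I(X-Ye_j;Y).
\]
It therefore suffices to prove the estimate with $2\ep$ in each class.

\textbf{Step 2.} We claim that there are numbers $D_a\ge0$ with $\sum_aD_a\le C(\ell_0)\mathcal I$ such that, for active $a$,
\begin{equation}\label{sat}
H(X_a\mid X_{a+2\ell_0})\ge2d\ell_0-C'-D_a.
\end{equation}
Here and in the rest of the proof, $C'$ depends on $\ep,n,A$ but not on $\ell_0$.

Define a Markov chain $(X^k,Y^k)$, $0\le k\le2dN$, starting from $(X,Y)$. Let $j_k=0$ for even $k$, and let $j_k$ take each of the values $1,\dots,d$ for exactly $N$ odd $k$. Draw $(X^k,Y^k)$ from the law of $(X,Y)$ conditioned on
\[
X-Ye_{j_k}=X^{k-1}-Y^{k-1}e_{j_k}.
\]
Each pair has the law of $(X,Y)$. In particular,
\[
X^*:=X^{2dN}=X^0+\sum_{k\text{ odd}}(Y^k-Y^{k-1})e_{j_k}
\]
has the law of $X$. The mutual information of $Y^k$ with the past equals $I(X-Ye_{j_k};Y)$.

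Put $\cC_a:=(X^0,Y^0_a,\dots,Y_a^{2dN-1})$, and let $\mathcal K_a$ be the relative entropy of its law with respect to the product of its marginals. Then $\mathcal K_a$ is nonincreasing in $a$, and $\mathcal K_a\le\mathcal K_0\le2dN\mathcal I$. The numbers $D'_a:=\mathcal K_{a-4\ell_0}-\mathcal K_a$ are therefore nonnegative and have sum at most $C(\ell_0)\mathcal I$. By the chain rule, $D'_a$ is the expected relative entropy of the conditional law of $\cC_{a-4\ell_0}$ given $\cC_a$ with respect to the corresponding conditional law under the product measure.

Let $U^k$ be the fractional part of $Y^k/2^a$, truncated to $4\ell_0$ binary digits. Then
\[
2^{-a}X^*=c(\cC_a)+S+O(1),\qquad S:=\sum_{k\text{ odd}}(U^k-U^{k-1})e_{j_k},
\]
where $c(\cC_a)$ is determined by $\cC_a$.

Fix a value of $\cC_a$ and consider first the product measure. The $U^k$ are then independent, and the first $\ell_1$ digits of each have entropy at least $\ep\ell_1$. If an interval of length $2^{-\ell_1}$ had probability $1-t$ for $U^k$, this entropy would be at most $3+t\ell_1$. Hence $t\ge\ep/2$. By the Kolmogorov--Rogozin inequality, each of the $d$ independent coordinates of $\lfloor S\rfloor$ has atoms of size at most $C'N^{-1/2}$. Each coordinate of $S$ also has variance at most $N$. Thus, under the product measure,
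\[
H(\lfloor S\rfloor)\ge2d\ell_0-C',\qquad H(\lfloor S/\sqrt N\rfloor)\le C'.
\]

These two variables take at most $C(\ell_0)$ values. By Pinsker's inequality and the uniform continuity of entropy, passing to the true conditional law changes each entropy by at most $1$ plus $C(\ell_0)$ times the relative entropy. Averaging over $\cC_a$, we get
\[
H(X^*_a\mid X^*_{a+2\ell_0})\ge H(X^*_a\mid\cC_a)-H(X^*_{a+2\ell_0}\mid\cC_a)\ge2d\ell_0-C'-C(\ell_0)D'_a.
\]
This is \eqref{sat}.

\textbf{Step 3.} For $0\le i\le\ell/\ell_0$, let $P_i$ be the dyadic box containing $(X,Y)$ with sides $2^{(i+1)\ell_0}$ in the first $d$ directions and $2^{i\ell_0}$ in the last. For $i<\ell/\ell_0$ put
\[
u_i:=\E\log(w_{P_i}/w_{P_{i+1}}),\qquad y_i:=H(Y_{i\ell_0}\mid Y_{(i+1)\ell_0}).
\]
If no level in $(i\ell_0,(i+1)\ell_0]$ is active, then $y_i\le\ep\ell_0$, and Lemma \ref{wt}(iii) gives
\[
u_i\le\ell_0-y_i+\ep\ell_0+C'.
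\]

Otherwise, let $a$ be an active level in this interval. The interval $[a,a+2\ell_0]$ contains $[(i+1)\ell_0,(i+2)\ell_0]$, and each binary digit of $X$ has entropy at most $d$. So \eqref{sat} yields
\[
x_i:=H(X_{(i+1)\ell_0}\mid X_{(i+2)\ell_0})\ge d\ell_0-C'-D_a.
\]
Moreover $H(P_i\mid P_{i+1})=x_i+y_i-\iota_i$, where
\[
\iota_i:=I(X_{(i+1)\ell_0};Y_{i\ell_0})-I(X_{(i+2)\ell_0};Y_{(i+1)\ell_0})\ge0,\qquad\sum_i\iota_i\le\mathcal I.
\]
By \eqref{gibbs},
\[
u_i\le n\ell_0-H(P_i\mid P_{i+1})\le\ell_0-y_i+C'+D_a+\iota_i.
\]

Choose $\ell_0\ge C'/\ep$ and sum over $i$, using $\sum y_i=H(Y)$. By Lemma \ref{wt}(ii), the first and last boxes may be replaced by the unit cube and by $Q$ at a cost $C(\ell_0)$.
\end{proof}

We now pass to many scales. Fix $\ell,L\in\Z^+$, a cube $Q$ of side $r:=2^{L\ell}$, and a random point $x\in Q\cap\Z^n$. For each symmetric convex body $G\subset\R^d$ choose a matrix $A_G$ such that
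\[
A_G[-1,1]^d\subset G\subset nA_G[-1,1]^d,\qquad A_{tG}=tA_G.
\]
For $p\in\R^d$ and $0\le k\le L$ put
\[
Z_k:=\lfloor2^{-k\ell}A_G^{-1}(x'-x_np)\rfloor,\qquad t_k:=\lfloor2^{-k\ell}x_n\rfloor,\qquad P_k:=(Z_k,t_k).
\]
We identify $P_k$ with the parallelepiped on which these values are taken. Define
\begin{align*}
\beta(p,G)&:=\sum_{k=0}^{L-1}H(t_k\mid P_{k+1})\in[0,L\ell],\\
J(p,G)&:=\beta(p,G)-\beta(p,2^{-\ell}G)=\sum_{k=0}^{L-1}I(Z_k;t_k\mid P_{k+1}).
\end{align*}

Let $C_0\ge1$. In the rest of this section, $O(\cdot)$ may depend on $C_0$ and $\ep$. The symbol $O_*(1)$ denotes a quantity which may also depend on $\ell$ and on bounds for $|p|$ and $\|A_G^{\pm1}\|$, but not on $L$. We have
\begin{equation}\label{mono}
\beta(\tilde p,\tilde G)\le\beta(p,G)+O(L)\qquad\text{if }\tilde p-p\in C_0G\text{ and }\tilde G\subset C_0G,
\end{equation}
because each cell for $(\tilde p,\tilde G)$ meets $O(1)$ cells for $(p,G)$ of the same generation.

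\begin{lemma}\label{wlem}
Let $0<\ep,\kappa<1$. Suppose that $p=p_0,p_1,\dots,p_d$ satisfy
\[
p_j-p\in C_0G,\qquad\big|\det\big(A_G^{-1}(p_j-p)\big)_{j=1}^d\big|\ge2^{-\kappa\ell},\qquad J(p_j,G)\le\kappa L\ell\quad(0\le j\le d).
\]
Then, with $\widetilde C_\ep$ depending only on $\ep,n,A$,
\[
\E\log\frac{w_{x+[0,1)^n}}{w_Q}\le(1+\ep+\widetilde C_\ep\kappa)L\ell-\beta(p,G)+O(L)+O_*(1).
\]
\end{lemma}

\begin{proof}
Let $A'$ be the matrix with columns $p_j-p$. Then $\|A_G^{-1}A'\|=O(1)$ and $\|(A')^{-1}A_G\|=O(2^{\kappa\ell})$. So replacing $A_G$ by $A'$ changes $\beta$ and $J$ by at most $C(n)\kappa L\ell+O(L)$. After this replacement and a linear change of variables, which preserves $[w]$, we have $p_j=e_j$ and $A'=\mathrm{Id}$.

Condition on the cube $P_{k+1}$ belonging to $p=0$, and apply Proposition \ref{key}, rescaled, to $(X,Y)=\lfloor2^{-k\ell}x\rfloor$. The variable $X-Ye_j$ differs by $O(1)$ from the variable $Z_k$ belonging to $p_j$. The cells $P_{k+1}$ belonging to $p$ and to $p_j$ determine each other up to $O(1)$ choices. Thus the averages of $\mathcal I$ add up, over $k$, to at most $C(n)\kappa L\ell+O(L)$. The averages of $H(Y)$ add up to $\beta$, and the left sides telescope. By Lemma \ref{wt}(ii), the first and last cells may be replaced by $x+[0,1)^n$ and $Q$ at a cost $O_*(1)$.
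\end{proof}

The quantity $\beta$ occurs with the opposite sign in the next lemma, which concerns a wave travelling in the direction $(p,1)$.

\begin{lemma}\label{flem}
Let $f\ne0$ be a Schwartz function such that, for all $\xi,\eta\in\spec f$,
\begin{equation}\label{graph}
|(p,1)\cdot(\xi-\eta)|\le C_02^{-\ell}\max_{g\in G}|g\cdot(\xi'-\eta')|+C_0/r.
\end{equation}
Then
\[
\E\log\frac{|f|^2*W_1(x)}{|f|^2*W_r(c_Q)}\le dL\ell-H(x)+\beta(p,G)+O(L)+O_*(1).
\]
\end{lemma}

\begin{proof}
Pass to the coordinates $(A_G^{-1}(x'-x_np),x_n)$. Redefining $W_1$ and $W_r$ in these coordinates costs $O_*(1)$, and \eqref{graph} becomes
\[
|\xi_n-\eta_n|=O(2^{-\ell}|\xi'-\eta'|+1/r).
\]
Let $0\le k<L$, $a=2^{k\ell}$ and $a'=2^\ell a$. Write $f=\sum f_i$, using a smooth partition of unity in $\xi'$ at scale $1/a$. Each $\spec f_i$ lies in a box with sides $O(1/a),\dots,O(1/a),O(1/a')$. Parts (ii), (i) and (iii) of Lemma \ref{orth} give, in turn,
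\[
|f|^2*W_a\ls\sum_i|f_i|^2*W_a\ls_{C_0}\sum_i|f_i|^2*W_{a,a'}\ls|f|^2*W_{a,a'}.
\]
The last function is comparable to a constant on each of the $2^{d\ell}$ columns of $P_{k+1}$ determined by $Z_k$. Its mean over $P_{k+1}$ is $\ls|f|^2*W_{a'}(x)$. By \eqref{gibbs},
\[
\E\log\frac{|f|^2*W_a(x)}{|f|^2*W_{a'}(x)}\le d\ell-H(Z_k\mid P_{k+1})+O(1).
\]
Now use $H(Z_k\mid P_{k+1})\ge H(P_k\mid P_{k+1})-H(t_k\mid P_{k+1})$ and sum over $k$. Since $H(P_0)-H(P_L)=H(x)+O_*(1)$, the lemma follows.
\end{proof}

\section{Weighted orthogonality of Macbeath regions}\label{s4}

The aim of this section is the following theorem.

\begin{theorem}\label{t3}
For all $\gamma>0$ and $R\ge1$ there is $C=C(n,A,\gamma,R)$ such that
\begin{equation}\label{adm}
\|f_\cX\|^2\le C\sum_{\xi\in\cX}\Big(\frac{|K|}{|M_K(\xi)|}\Big)^\gamma\|f_\xi\|^2
\end{equation}
for every convex body $K\subset\R^n$, every $R$-family in $K$, and every $w$ with $[w]\le A$.
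\end{theorem}

Call $\gamma$ \emph{admissible} if this holds for every $R$. By Lemma \ref{wt}(i), the inequality is invariant under affine maps of $K$. By Lemma \ref{geo}(ii) and the Cauchy--Schwarz inequality, $\gamma=1$ is admissible. If $n=1$, only $O(1)$ points of $\cX$ have $|K|/|M_K(\xi)|$ in a given dyadic interval, so every $\gamma>0$ is admissible.

From now on $n\ge2$, and we assume the theorem in dimension $n-1$. Fix $\gamma_0\in(0,1)$ and an admissible $\gamma\in[\gamma_0,1]$. We shall prove that
\begin{equation}\label{goal}
\gamma-c\ \text{is admissible, for some }c=c(n,A,\gamma_0)>0.
\end{equation}
Finitely many applications of \eqref{goal} give an admissible exponent below $\gamma_0$, and the theorem follows. In this section, implicit constants may depend on $\gamma_0$, $\gamma$ and $R$.

\subsection{Lower-dimensional estimates}

\begin{lemma}\label{proj}
Let $\pi:\R^n\to\R^d$ be an affine surjection, let $K'\subset\R^d$ be normalized, and let $0<s\le1$. Suppose that $\pi(\spec f_i)\subset\BB_{K'}(\xi_i,R)+B(0,s)$ for finitely many $i$. Group the points $\xi_i$ at depth $s$, and let $F_\eta$ be the sums of the $f_i$ over the classes. Then, for each $\tau>0$,
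\[
\Big\|\sum_if_i\Big\|^2\ls_\tau s^{-\tau}\sum_\eta\|F_\eta\|^2.
\]
\end{lemma}

\begin{proof}
We may assume that $\pi(\xi)=\xi'$. By Lemma \ref{grp}, for each $t$ the functions $F_\eta(\cdot,t)$ form an $(R+2)$-family in $(K')^s$ whose Macbeath regions have volume $\gtrsim s^d$. Apply Theorem \ref{t3} in $\R^d$ with exponent $\tau/d$ and weight $w(\cdot,t)$, and integrate in $t$.
\end{proof}

The next lemma improves \eqref{adm} when the normals lie in a common hyperplane.

\begin{lemma}\label{flat}
Let $V\subset\R^n$ be a linear hyperplane, let $s>0$, and let $(f_\xi)_{\xi\in\cX}$ be an $R$-family in $K$. Suppose that for each $\xi\in\cX$ there is a nonzero $v\in V$ with
\[
\Delta_K(\xi,v)\le s\max_{u\in K-K}v\cdot u.
\]
Then \eqref{adm} holds with a constant $O(s^{\gamma/2})$.
\end{lemma}

\begin{proof}
We may assume that $s\le1$. Let $\pi$ be the orthogonal projection onto $V$, followed by an affine map which normalizes $K'=\pi(K)$. By Lemma \ref{geo}(iii), Lemma \ref{proj} applies to the points $\pi(\xi)$. We use it with $\tau=\gamma/2$.

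By hypothesis, for the center $\eta$ of each class there is a unit vector $v$ with $\Delta_{(K')^s}(\eta,v)\ls s$. Hence $\Delta_{K'}(\pi(\xi),v)\ls s$ for all $\xi$ in the class. For these $\xi$, the sets $\xi+e^RM_K(\xi)$ lie in one slab around a supporting hyperplane of $K$, whose width is $O(s)$ times that of $K$. A cap of relative width $t$ has volume at most $(1-(1-t)^n)|K|\le nt|K|$. By Lemma \ref{geo}(iv), the class is an $R$-family, with the same Macbeath regions, in a body of volume $\ls s|K|$. Applying \eqref{adm} in this body gains a factor $s^\gamma$.
\end{proof}

Long Macbeath regions, such as those of a cone, can also be treated by induction on the dimension.

\begin{lemma}\label{long}
Let $0<\alpha\le1/2$ and $\Lambda\ge1$. Let $(f_\xi)_{\xi\in\cX}$ be an $R$-family in a normalized body $K$, with $|K|\le\Lambda|M_K(\xi)|$ and $\diam M_K(\xi)\ge\Lambda^{-\alpha}$ for all $\xi\in\cX$. Then
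\[
\|f_\cX\|^2\ls_\alpha\Lambda^{(n+7)\alpha}\sum_\xi\|f_\xi\|^2.
\]
\end{lemma}

\begin{proof}
Put $s:=\Lambda^{-\alpha}$. Since the exponent $1$ is admissible, we may assume that $s$ is small. After splitting $\cX$ into $n$ parts and permuting coordinates, we may assume that each $M_K(\xi)$ contains a vector $u_\xi$ with last coordinate $s/(2n)$.

Let $t:=c_0s$, where $c_0=c_0(n,R)$ is small. A smooth partition of unity in the last variable cuts $K$ into $O(s^{-2})$ pieces, each within distance $ts/(2n)$ of a horizontal hyperplane. Fix one piece, with hyperplane $\Pi$, and let $g_\xi$ be the corresponding part of $f_\xi$. By Lemma \ref{wt}(iv), $\|g_\xi\|\ls\|f_\xi\|$. So it suffices to show that
\begin{equation}\label{slab}
\|g_\cX\|^2\ls_\alpha s^{-n-3}\sum_\xi\|g_\xi\|^2.
\end{equation}

Discard the $\xi$ with $g_\xi=0$. Sliding a point of $\spec g_\xi$ along $u_\xi$ to $\Pi$ moves it a $\rho_K$-distance at most $1$. Let $\hat\xi$ be one of the points so obtained. Then $\rho_K(\xi,\hat\xi)\le R+1$. By Lemma \ref{geo}, the following statements hold for $K'=K_0:=K\cap\Pi$ and all $\xi,\eta\in\cX$:
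\begin{enumerate}[(a)]
\item $\spec g_\xi\subset\BB_{K'}(\hat\xi,2R+2)+[-t,t]u_\xi$;
\item each unit ball of $\rho_{K'}$ contains $\hat\xi$ for only $O(1)$ indices $\xi$;
\item $u_\xi-u_\eta\in2e^{R+1}M_{K'}((\hat\xi+\hat\eta)/2)$;
\item $|M_{K'}(\hat\xi)|\gtrsim|K_0|/\Lambda$, in $d$-dimensional measure.
\end{enumerate}
For (c), note that $M_K(\hat\xi)+M_K(\hat\eta)\subset2M_K((\hat\xi+\hat\eta)/2)$ and that $u_\xi-u_\eta$ is horizontal. For (d), note that the central horizontal section of $M_K(\hat\xi)$ is its largest one.

Suppose that a subfamily $\cS$ satisfies (a)--(d) in some convex body $K'\subset\Pi$. Choose coordinates on $\Pi$ in which $K'$ is normalized. By (b), the set $\cS'$ of those $\xi\in\cS$ with $\dist(\hat\xi,\partial K')>s$ has $O(s^{-n})$ elements. Let $\pi$ be the projection onto $\Pi$ along one fixed $u_\eta$, $\eta\in\cS$. If $c_0$ is small, (a) and (c) give
\[
\pi(\spec g_\xi)\subset\BB_{K'}(\hat\xi,2R+2)+B(0,s).
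\]
Lemma \ref{proj} splits $\cS\setminus\cS'$ into classes $\cS_\zeta$ such that
\[
\|g_\cS\|^2\ls_\alpha s^{-n}\sum_{\xi\in\cS'}\|g_\xi\|^2+s^{-\alpha}\sum_\zeta\|g_{\cS_\zeta}\|^2.
\]

Lemma \ref{grp}(iii), with radius $2R+2$, applies to the points $\hat\xi$ of a class and, by convexity of balls, to their midpoints. Hence each class satisfies (a)--(d), with the same constants, in a body of volume $O(s|K'|)\le s^{1/2}|K'|$. We may therefore iterate. By (d), there are at most $3/\alpha$ generations of nonempty classes, and \eqref{slab} follows.
\end{proof}

\subsection{Narrow and broad estimates}\label{s4.2}
Put $\ep:=\gamma_0/3$. Choose $\kappa\in(0,1)$ with $\widetilde C_\ep\kappa\le\ep$, where $\widetilde C_\ep$ is the constant in Lemma \ref{wlem}. Set
\[
\alpha:=\frac{\gamma_0}{2(n+7)},\qquad\theta:=\frac\kappa n,\qquad D:=\Big\lceil\frac2\kappa\Big\rceil,\qquad q:=\Big\lceil\frac4{\gamma_0}\Big\rceil,\qquad c_1:=\frac{\theta\gamma_0}2.
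\]
These numbers depend only on $n,A,\gamma_0$. Let $\ell$ be a large integer, which may also depend on $\gamma$ and $R$, and let $\delta:=2^{-q\ell}$. Let $\Lambda$ be large in terms of $\ell$, and let $r=2^{L\ell}$ be the largest power of $2^\ell$ not exceeding $\Lambda^\alpha$. Implicit constants do not depend on $\ell$ or $\Lambda$. Constants which depend on $\ell$ are written $C(\ell)$.

In this subsection $K$ is normalized, and $(f_\xi)_{\xi\in\cX}$ is an $R$-family in $K$ such that
\begin{equation}\label{small}
|K|\le\Lambda|M_K(\xi)|,\qquad\diam M_K(\xi)\le\Lambda^{-\alpha},\qquad\xi_n>0,\qquad|\xi'|\le\frac{|\xi|}{2n}
\end{equation}
for all $\xi\in\cX$. Since $M_K(\xi)\supset B(0,1-\|\xi\|_K)$, we have $1-\|\xi\|_K\le\Lambda^{-\alpha}$. An outer normal $v$ at $\xi/\|\xi\|_K$ satisfies $|v|\le v\cdot\xi/\|\xi\|_K$, and this forces $v_n\ge|v|/(2n)$. Thus there is $p_\xi\in\R^d$ with
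\begin{equation}\label{normal}
|p_\xi|\le2n,\qquad\Delta_K(\xi,(p_\xi,1))\ls\Lambda^{-\alpha}.
\end{equation}
For $0\le j\le D$, define the convex set of approximate normals and its difference body by
\[
\Gamma_j(\xi):=\{p\in\R^d:\Delta_K(\xi,(p,1))\le\delta^j\},\qquad G_j(\xi):=\Gamma_j(\xi)-\Gamma_j(\xi).
\]
Both decrease with $j$. The function $p\mapsto\Delta_K(\xi,(p,1))$ is convex, $2n$-Lipschitz and at least $|p|/2-n$. Hence, for large $\Lambda$,
\begin{equation}\label{size}
B(p_\xi,\delta^D/(4n))\subset\Gamma_j(\xi)\subset B(0,2n+2).
\end{equation}

\begin{lemma}\label{comp}
Let $\xi,\eta\in\cX$ and $0\le t\le8\delta^j$, and suppose that $\rho_{(1+t)K}(\xi,\eta)\le1$. Then, with $C=C(n)$,
\[
\Gamma_j(\xi)\subset p_\eta+CG_j(\eta),\qquad G_j(\xi)\subset CG_j(\eta).
\]
Moreover, $|g\cdot u'|\le C\delta^j$ for $g\in G_j(\eta)$ and $u\in M_{(1+t)K}(\eta)$.
\end{lemma}

\begin{proof}
For bounded $p$, the values of $\Delta_{(1+t)K}$ and $\Delta_K$ at $(p,1)$ differ by $O(\delta^j)$. So $p\in\Gamma_j(\xi)$ implies $\Delta_K(\eta,(p,1))\le C\delta^j$. By convexity and \eqref{normal}, $p_\eta+(p-p_\eta)/(2C)\in\Gamma_j(\eta)$. This gives both inclusions. Finally, $|(p,1)\cdot u|\ls\delta^j$ for $p\in\Gamma_j(\eta)$, and we subtract two such expressions.
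\end{proof}

Group $\cX$ at depth $\delta^D$, with classes $\cX_\eta$, $\eta\in\cY$. Put
\[
K^*:=(1+2\delta^D)K,\qquad F_\eta:=f_{\cX_\eta},\qquad V_\eta:=|K|/|M_{K^*}(\eta)|.
\]
By Lemmas \ref{geo}(ii) and \ref{grp}(ii),
\begin{equation}\label{vol}
\delta^{-D}\ls V_\eta\ls\delta^{-nD},\qquad\#\cY\le C(\ell).
\end{equation}
Next, for each $0\le j<D$, group $\cY$ at depth $\delta^j$ in the body $K^*$. Call the classes $\cY_{j,\zeta}$, where $\zeta$ is the center. Since $(K^*)^{\delta^j}=(1+t)K$ with $t\le8\delta^j$, Lemma \ref{comp} applies to $\zeta$ and any member of its class, in either order.

\begin{definition}
A point $\eta\in\cY$ is \emph{$j$-degenerate} if $G_{j+1}(\eta)\not\subset2^{-\ell}G_j(\eta)$. It is \emph{regular} if it is $j$-degenerate for no $j<D$. A set $\cS\subset\cY$ is \emph{$j$-flat} if for each class $\cY_{j,\zeta}$ there is an affine hyperplane $\Pi\subset\R^d$ such that
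\[
p_\eta\in\Pi+2^{-\theta\ell}G_j(\zeta)\qquad\text{for all }\eta\in\cS\cap\cY_{j,\zeta}.
\]
A set is \emph{narrow} if its regular points are covered by sets $\cS_0,\dots,\cS_{D-1}$, where $\cS_j$ is $j$-flat. Otherwise it is \emph{broad}.
\end{definition}

\begin{proposition}\label{narrow}
If $\cS$ is narrow and $(h_\eta)_{\eta\in\cS}$ is an $(R+2)$-family in $K^*$, then
\[
\|h_\cS\|^2\ls2^{-c_1\ell}\sum_{\eta\in\cS}V_\eta^\gamma\|h_\eta\|^2.
\]
\end{proposition}

\begin{proof}
After splitting $\cS$ into $2D$ parts, we may assume that, for one value of $j$, it is $j$-flat or consists of $j$-degenerate points. Let $M_\zeta:=M_{(K^*)^{\delta^j}}(\zeta)$. By Lemma \ref{grp}(i) and \eqref{adm},
\[
\|h_\cS\|^2\ls\sum_\zeta\big(|K|/|M_\zeta|\big)^\gamma\|h_{\cS\cap\cY_{j,\zeta}}\|^2.
\]
By Lemma \ref{grp}(iii), each class is an $(R+2)$-family, with unchanged Macbeath regions, in $K_\zeta:=K^*\cap(\zeta+CM_\zeta)$. It remains to prove \eqref{adm} for this family in $K_\zeta$, with constant $O(2^{-c_1\ell})$. Note that $K_\zeta\supset\zeta+\delta^j(K^*-\zeta)/(6n)$, so its width is $\gtrsim\delta^j$ in every direction.

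\textbf{Case 1.} $\cS$ is $j$-flat. For $\eta\in\cS\cap\cY_{j,\zeta}$ choose $p\in\Pi$ with $p-p_\eta\in2^{-\theta\ell}G_j(\zeta)$. By \eqref{normal} and the last part of Lemma \ref{comp},
\[
\Delta_{K_\zeta}(\eta,(p,1))\ls\delta^D+2^{-\theta\ell}\delta^j\ls2^{-\theta\ell}\delta^j.
\]
Apply Lemma \ref{flat} with $s\sim2^{-\theta\ell}$ and with $V$ the span of $\Pi\times\{1\}$.

\textbf{Case 2.} The points of $\cS$ are $j$-degenerate. Use the coordinates $A_{G_j(\zeta)}^{-1}(p-p_\zeta)$. By Lemma \ref{comp}, for $\eta\in\cS\cap\cY_{j,\zeta}$ the convex set $\Gamma_{j+1}(\eta)$ lies in a fixed bounded cube and has diameter $\gtrsim2^{-\ell}$. It therefore meets one of $O(2^\ell)$ fixed coordinate hyperplanes. At a point $p$ of the intersection, $\Delta_{K_\zeta}(\eta,(p,1))\ls\delta^{j+1}$. Split the class according to the hyperplane and apply Lemma \ref{flat}, with $s\sim\delta$, to each part. The resulting constant is $O(2^\ell\delta^{\gamma/2})=O(2^{-\ell})$.
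\end{proof}

\begin{proposition}\label{broad}
If $\ell$ is large enough and $\cS$ is broad, then
\[
\int_{\R^n}\min_{\eta\in\cS}\big(|F_\eta|^2*W_1\big)\,w\le C(\ell)\Lambda^{\gamma-\alpha\gamma_0}\sum_{\xi\in\cX}\|f_\xi\|^2.
\]
\end{proposition}

\begin{proof}
Let $g$ denote the minimum. We may assume that it is positive. Fix a dyadic cube $Q$ of side $r$. Choose $x\in Q\cap\Z^n$ at random, with probabilities proportional to $g(x)w_{x+[0,1)^n}$. By the case of equality in \eqref{gibbs},
\begin{equation}\label{var}
\log\int_Qgw=\E\log g(x)+\E\log w_{x+[0,1)^n}+H(x)+O(1).
\end{equation}
Define $\beta$ and $J$ from this $x$, as in Section \ref{s3}.

If $\eta$ is regular, then \eqref{mono} gives
\[
J(p_\eta,G_j(\eta))\le\beta(p_\eta,G_j(\eta))-\beta(p_\eta,G_{j+1}(\eta))+O(L).
\]
The differences on the right add up to at most $L\ell$. So $J(p_\eta,G_j(\eta))\le L\ell/D+O(L)$ for some $j<D$. If $\eta\in\cY_{j,\zeta}$, Lemma \ref{comp} and \eqref{mono} allow us to replace $G_j(\eta)$ by $G_j(\zeta)$ at a cost $O(L)$. For large $\ell$ we obtain
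\begin{equation}\label{stable}
J(p_\eta,G_j(\zeta))\le\kappa L\ell.
\end{equation}

Let $\cS_j$ be the set of regular $\eta\in\cS$ satisfying \eqref{stable}. Since $\cS$ is broad, some $\cS_j$ is not $j$-flat. Let $\cY_{j,\zeta}$ be a class in which flatness fails, and let $G:=G_j(\zeta)$. We can then choose $\eta_0,\dots,\eta_d\in\cS_j\cap\cY_{j,\zeta}$ successively, so that each $A_G^{-1}p_{\eta_i}$, $i\ge1$, is at distance at least $2^{-\theta\ell}$ from the affine span of its predecessors. As $d\theta\le\kappa$, the points $p_{\eta_i}$ satisfy the hypotheses of Lemma \ref{wlem}.

We check that $F_{\eta_0}$ satisfies \eqref{graph} with $p=p_{\eta_0}$. For $\xi\in\cX_{\eta_0}$, Lemma \ref{comp} and regularity give
\[
p_\xi-p\in CG_D(\eta_0)\subset CG_{j+1}(\eta_0)\subset C^22^{-\ell}G.
\]
If $z_1\in\spec f_\xi$ and $z_2\in K$, then by \eqref{normal}
\[
(p_\xi,1)\cdot(z_2-z_1)\le e^R\Delta_K(\xi,(p_\xi,1))\ls1/r.
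\]
These two facts bound $(p,1)\cdot(z_2-z_1)$ from above as required, for $z_1,z_2\in\spec F_{\eta_0}$. Exchanging $z_1$ and $z_2$ gives \eqref{graph}.

Insert Lemmas \ref{wlem} and \ref{flem} into \eqref{var}, using $g\le|F_{\eta_0}|^2*W_1$. The terms $\beta(p,G)$ and $H(x)$ cancel, and $(d+1)L\ell=\log|Q|$. By \eqref{size}, the errors $O_*(1)$ are at most $C(\ell)$. For large $\ell$, the errors $O(L)$ total at most $\ep L\ell$. Hence
\[
\int_Qgw\le C(\ell)r^{3\ep}\,w(Q)\,|F_{\eta_0}|^2*W_r(c_Q).
\]
Summing over $Q$, we get
\begin{equation}\label{br}
\int gw\le C(\ell)r^{\gamma_0}\sum_{\eta\in\cS}\int\big(|F_\eta|^2*W_r\big)\,w.
\end{equation}

Finally, partition $\cX_\eta$ into sets $\mathcal E$ by a grid of mesh $1/r$. By \eqref{small} and Lemma \ref{geo}(iv), each $\mathcal E$ indexes an $R$-family, with unchanged Macbeath regions, in a body of volume $\ls r^{-n}$. Lemma \ref{orth}(ii), \eqref{adm} and Lemma \ref{wt}(iv) give
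\begin{align*}
\int\big(|F_\eta|^2*W_r\big)\,w&\ls\sum_{\mathcal E}\int W_r(z)\|f_{\mathcal E}(\cdot-z)\|^2dz\\
&\ls(\Lambda r^{-n})^\gamma\sum_{\xi\in\cX_\eta}\int W_r(z)\|f_\xi(\cdot-z)\|^2dz
\ls(\Lambda r^{-n})^\gamma\sum_{\xi\in\cX_\eta}\|f_\xi\|^2.
\end{align*}
Since $r^{\gamma_0-n\gamma}\le r^{-\gamma_0}\le C(\ell)\Lambda^{-\alpha\gamma_0}$, this and \eqref{br} prove the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}
Fix $R$. Let $\cN(\Lambda)$ be the least constant such that
\[
\|f_\cX\|^2\le\cN(\Lambda)\sum_\xi\|f_\xi\|^2
\]
for all $K$, all $w$ with $[w]\le A$, and all $R$-families with $|K|\le\Lambda|M_K(\xi)|$. Then $\cN(\Lambda)\ls\Lambda$, and $\cN(\Lambda)=0$ for $\Lambda<1$.

Take such a family, with $\Lambda$ large and $K$ normalized. The points with $\diam M_K(\xi)\ge\Lambda^{-\alpha}$ are handled by Lemma \ref{long}. The others fall into $O(1)$ families which satisfy \eqref{small} after a rotation. Consider one of these, with the notation of Subsection \ref{s4.2}.

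Tile $\R^n$ by cubes $Q$ of side $\delta^{-D}$. Put $\phi_Q(x):=\phi(\delta^D(x-c_Q))$, where $\phi$ is a Schwartz function with $\spec\phi\subset B(0,1)$ and $|\phi|\ge1$ on $[-1,1]^n$. By Lemma \ref{grp}(i), $(\phi_QF_\eta)_{\eta\in\cY}$ is an $(R+2)$-family in $K^*$. Let
\[
\cS_Q:=\Big\{\eta\in\cY:\|\phi_QF_\eta\|\ge(\#\cY)^{-1}\max_{\zeta\in\cY}\|\phi_QF_\zeta\|\Big\}.
\]
The sum of the terms outside $\cS_Q$ has norm at most $\max_\zeta\|\phi_QF_\zeta\|$.

If $\cS_Q$ is narrow, Proposition \ref{narrow} and the lower bound in \eqref{vol} give
\[
\int_Q|f_\cX|^2w\ls2^{-c_1\ell}\sum_{\eta\in\cY}V_\eta^\gamma\|\phi_QF_\eta\|^2.
\]
To sum this over $Q$, we use Lemma \ref{grp}(iii):
\[
\sum_Q\|\phi_QF_\eta\|^2\ls\|F_\eta\|^2\le\cN(C\Lambda/V_\eta)\sum_{\xi\in\cX_\eta}\|f_\xi\|^2.
\]

Now let $\cS_Q$ be broad. By Lemma \ref{orth}(i), $|F_\eta(y)|^2\ls(1+|x-y|)^{20n}|F_\eta|^2*W_1(x)$. With Lemma \ref{wt}(ii), this gives $\|\phi_QF_\eta\|^2\le C(\ell)w(Q)\,|F_\eta|^2*W_1(x)$ for all $x\in Q$. Therefore
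\[
\int_Q|f_\cX|^2w\le C(\ell)\min_{\eta\in\cS_Q}\|\phi_QF_\eta\|^2\le C(\ell)\int_Q\min_{\eta\in\cS_Q}\big(|F_\eta|^2*W_1\big)\,w.
\]
There are at most $C(\ell)$ possible sets $\cS_Q$, and Proposition \ref{broad} applies to each.

Since $(n+7)\alpha=\gamma_0/2\le\gamma-\alpha\gamma_0$, we have shown that, for $\Lambda\ge\Lambda_0(\ell)$,
\[
\cN(\Lambda)\le C(\ell)\Lambda^{\gamma-\alpha\gamma_0}+C2^{-c_1\ell}\sup_{C^{-1}\delta^{-D}\le V\le C\delta^{-nD}}V^\gamma\cN(C\Lambda/V),
\]
where $C$ does not depend on $\ell$. Let
\[
c_2:=\min\{\alpha\gamma_0,\ c_1/(2nDq)\}.
\]
This number depends only on $n,A,\gamma_0$, and $V^{c_2}\ls2^{c_1\ell/2}$ in the above range. Fix $\ell$ so large that, in this range, $C/V\le1/2$ and $C^22^{-c_1\ell}V^{c_2}\le1/2$. Induction over dyadic ranges of $\Lambda$ gives $\cN(\Lambda)\le C(\ell)\Lambda^{\gamma-c_2}$ for all $\Lambda$.

Split an arbitrary $R$-family according to the dyadic size of $|K|/|M_K(\xi)|$ and use the Cauchy--Schwarz inequality. We obtain \eqref{adm} with exponent $\gamma-c_2/2$. As $R$ was arbitrary, \eqref{goal} holds, and the theorem is proved.\qed

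\section{Convex multipliers and their commutators}\label{s5}

We first derive the weighted bounds from Theorem \ref{t3}, and then turn to commutators. We shall use interpolation with change of measure \cite{SW}: an operator with norms $N_0$ on $L^2(w_0)$ and $N_1$ on $L^2(w_1)$ has norm at most $N_0^{1-t}N_1^t$ on $L^2(w_0^{1-t}w_1^t)$, $0<t<1$.

\subsection{Proof of Theorem \ref{t1}}

\begin{proposition}\label{cut}
Let $K\subset\overline{B(0,1)}$ be compact and convex, and let $0<\delta<1$. There is a function $\psi$ with $0\le\psi\le\chi_K$, such that $\psi(\xi)=1$ whenever $B(\xi,\delta)\subset K$, and such that
\[
\|T_\psi f\|\ls_\ep\delta^{-\ep}\|f\|\qquad\text{for all }\ep>0\text{ and all }w\text{ with }[w]\le A.
\]
\end{proposition}

\begin{proof}
Let $K_\delta:=\{\xi:B(\xi,\delta)\subset K\}$. If it is empty, take $\psi=0$. For $\xi\in K_\delta$ choose a centered ellipsoid with $E_\xi\subset\frac12M_K(\xi)\subset\sqrt nE_\xi$. By Lemma \ref{geo}(i), for a small $t=t(n)$,
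\[
\BB_K(\xi,t)\subset\xi+\tfrac12E_\xi\subset\xi+E_\xi\subset\BB_K(\xi,1).
\]
Let $\{\xi_i\}$ be a maximal $t$-separated subset of $K_\delta$. Take smooth $0\le\phi_i\le1$, adapted to $\xi_i+E_{\xi_i}$ and equal to $1$ on $\xi_i+\frac12E_{\xi_i}$. Put
\[
\psi_i:=\phi_i\prod_{j<i}(1-\phi_j),\qquad\psi:=\sum_i\psi_i=1-\prod_i(1-\phi_i).
\]
By Lemma \ref{geo}, each $\psi_i$ is adapted to $\xi_i+E_{\xi_i}$, and $\{\xi_i\}$ is a union of $O(1)$ sets which are $1$-separated. Also $|K|/|M_K(\xi_i)|\le\delta^{-n}$. Theorem \ref{t3} and Lemma \ref{wt}(iv) give
\[
\Big\|\sum_iT_{\psi_i}g_i\Big\|^2\ls_\ep\delta^{-\ep}\sum_i\|T_{\psi_i}g_i\|^2\ls\delta^{-\ep}\sum_i\|g_i\|^2.
\]
The same holds for $w^{-1}$, so by duality $\sum_i\|T_{\psi_i}f\|^2\ls_\ep\delta^{-\ep}\|f\|^2$. Combine this with the first inequality for $g_i=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
(i) Note that $\sigma\le1$. Let $\psi_{i,k}$ be the function of Proposition \ref{cut} for $K=\{\sigma\ge i2^{-k}\}$ and $\delta=2^{-k}$. Put $\sigma_0:=0$ and
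\[
\sigma_k:=2^{-k}\sum_{i=1}^{2^k}\psi_{i,k}\qquad(k\ge1).
\]
We have $\psi_{i,k}(\xi)=1$ if $\sigma(\xi)\ge i2^{-k}+2^{-k\lambda}$, and $\psi_{i,k}(\xi)=0$ if $\sigma(\xi)<i2^{-k}$. Hence $\|\sigma-\sigma_k\|_\infty\ls2^{-k\lambda}$.

Let $a$ be as in Lemma \ref{wt}(i). The operator $T_{\sigma_{k+1}-\sigma_k}$ has norm $O(2^{-k\lambda})$ on $L^2$ and $O_\ep(2^{k\ep})$ on $L^2(w^{1+a})$. Take $\ep=a\lambda/2$ and interpolate. The norms on $L^2(w)$ then decay geometrically in $k$, and we may sum them.

(ii) If $K$ has centroid $0$, then $-K\subset nK$. By John's theorem for $K\cap(-K)$, a linear image of $K$ lies between $B(0,n^{-3/2})$ and $B(0,1)$. For this image, $(1-\|\xi\|_K)_+^\lambda$ is a multiple, depending only on $n$ and $\lambda$, of a convex multiplier of order $\min\{\lambda,1\}$. So the uniform bound follows from (i) and the affine invariance of $[w]$.

Conversely, the kernel of $S^\lambda_{B(0,1)}$ is real, continuous and positive at $0$. Given a parallelepiped $P$, we can therefore choose an ellipsoid $K$ such that the kernel of $S_K^\lambda$ is at least $c(n,\lambda)/|P|$ on $P-P$. The uniform bound gives $(f_P)^2w(P)\le C\int_Pf^2w$ for bounded $f\ge0$. Take $f=\chi_P/(w+t)$ and let $t\to0$.
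\end{proof}

\subsection{Proof of Theorem \ref{t2}}
Let $\mu(\xi):=\sigma(\xi'/\xi_n)\chi_{\{\xi_n>0\}}$, and let $\lambda$ be the order of $\sigma$. Constants may now depend on $\sigma$ and $m$. Since $b\in L^{2m}_{loc}$, the formula $T_b^mf=\sum_i\binom mib^{m-i}T((-b)^if)$ makes sense for bounded $f$ of compact support.

\begin{lemma}\label{cone}
$T$ is bounded on $L^2(w)$, uniformly for $[w]\le A$.
\end{lemma}

\begin{proof}
Let $h(t):=\max\{0,\min\{8t-1,3-t\}\}$. The function $\min\{\mu(\xi),h(\xi_n)\}$ is H\"older continuous of order $\lambda$, has compact support, and has convex superlevel sets. Up to a dilation and a constant factor, it is a convex multiplier. It coincides with $\mu$ for $1/2\le|\xi|\le2$. Let $\mathcal P_j$ be smooth Littlewood--Paley projections to $2^{j-1}\le|\xi|\le2^{j+1}$. By Theorem \ref{t1} and dilation invariance, $\|T\mathcal P_jf\|\ls\|\mathcal P_jf\|$ for all $j$. It remains to use the equivalence $\|f\|^2\sim\sum_j\|\mathcal P_jf\|^2$, which holds for $A_2$ weights \cite{Ku}.
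\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
\textbf{Sufficiency.} Let $b\in\bmo$, normalized by $\|b\|_{\rm BMO}=1$. Let $\mu_k$ be the average of the rotations of $\mu$ against a smooth probability density on $SO(n)$, concentrated at scale $2^{-k}$ around the identity. Then $\mu_k$ is homogeneous of degree zero and smooth on the sphere, where its derivatives up to order $n$ are $O(2^{nk})$. Also $\|\mu-\mu_k\|_\infty\ls2^{-k\lambda}$.

Write $T=\sum_{k\ge0}T_k$, where $T_0=T_{\mu_0}$ and $T_k=T_{\mu_k-\mu_{k-1}}$. With $a$ as in Lemma \ref{wt}(i), the norm of $T_k$ is
\[
O(2^{-k\lambda})\ \text{on }L^2,\qquad O(1)\ \text{on }L^2(w^{1+a}),\qquad O(2^{nk})\ \text{on }L^2(e^{tb}),\quad|t|\le c(n).
\]
The second bound follows from Lemma \ref{cone} and the rotation invariance of $[w]$. The third follows from the Mikhlin theorem for $A_2$ weights \cite{KW}, since $e^{tb}\in A_2$ uniformly by the John--Nirenberg inequality.

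Interpolate between the three bounds, giving the second the exponent $1/(1+a)$ and the third a sufficiently small exponent. We find $c>0$ such that $T_k$ has norm $O(2^{-ck})$ on $L^2(we^{2tb})$ for $|t|\le c$. The conjugation formula of \cite{CRW},
\[
(T_k)_b^m=\frac{m!}{2\pi i}\int_{|z|=c}e^{zb}T_ke^{-zb}\frac{dz}{z^{m+1}},
\]
shows that $(T_k)_b^m$ has norm $O(2^{-ck})$ on $L^2(w)$. Thus $T_b^m=\sum_k(T_k)_b^m$, with convergence in operator norm, and $T_b^m$ is bounded.

Each $T_k$ is a linear combination of the identity and of two singular integrals with real, smooth, homogeneous kernels. If $b\in\cmo$, then $(T_k)_b^m$ is compact by \eqref{gwy}. Hence so is $T_b^m$.

\textbf{Necessity.} If $x_n>2|x'|$, then $x\cdot\xi\sim|x||\xi|$ on the support of $\mu$. By Abel summation in polar coordinates, the kernel of $T$ agrees on this open cone with
\[
\frac{(n-1)!}{(-2\pi i)^n}\int_{\mathbb S^{n-1}}\frac{\mu(\xi)}{(x\cdot\xi)^n}\,d\xi.
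\]
This is a fixed nonzero constant times a positive function comparable to $|x|^{-n}$. We can therefore use the median argument of \cite{LOR,GWY,Hy}.

For a cube $Q$ of side $l$, let $P:=Q-(0,4nl)$, and let $\nu$ be a median of $b$ on $P$. The sets $F_\pm:=\{y\in P:\pm(b(y)-\nu)\le0\}$ have measure at least $|P|/2$. If $x\in Q$ and $\pm(b(x)-\nu)\ge0$, then $\pm(b(x)-b(y))\ge|b(x)-\nu|$ for $y\in F_\pm$. There is no cancellation in the integral defining $T_b^m\chi_{F_\pm}(x)$, and so
\[
|b-\nu|^m\ls|T_b^m\chi_{F_+}|+|T_b^m\chi_{F_-}|\qquad\text{a.e. on }Q.
\]
Put $f_Q^\pm:=w(P)^{-1/2}\chi_{F_\pm}$, so that $\|f_Q^\pm\|\le1$. By H\"older's inequality, the $A_2$ condition and $w(P)\sim w(Q)$,
\begin{equation}\label{low}
\Big(\frac1{|Q|}\int_Q|b-b_Q|\Big)^m\ls\|T_b^mf_Q^+\|+\|T_b^mf_Q^-\|.
\end{equation}
Thus boundedness of $T_b^m$ implies $b\in\bmo$.

Now suppose that $T_b^m$ is compact. Consider a sequence of cubes $Q$ whose sides tend to $0$, or whose sides tend to $\infty$, or which are translates of one cube going to infinity. For each fixed cube $Q_0$ we have $w(P\cap Q_0)/w(P)^{1/2}\to0$; in the second case we use that $w$ is doubling and $w(\R^n)=\infty$. Hence $f_Q^\pm\to0$ weakly in $L^2(w)$, and the right side of \eqref{low} tends to $0$. By Uchiyama's lemma \cite{U}, a function in $\bmo$ whose mean oscillation vanishes along all such sequences belongs to $\cmo$.
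\end{proof}

\end{document}
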